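\documentclass[11pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,url}
\usepackage[noline,noend]{algorithm2e}

\newcommand{\until}{\mathbin{\mathcal{U}}}
\newcommand{\closure}{\mathcal{C}}
\newcommand{\cboundary}{\mathcal{B}^+}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Ot}{\widetilde{O}}

\DontPrintSemicolon
\SetKwProg{Fn}{Function}{}{}
\SetKwFunction{Split}{Split}
\SetKwFunction{EvalUntil}{EvalUntil}
\SetKw{Abort}{abort}

\title{Verifying Properties of Space\\ Below the Product Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Spatial model checking finds the points of a graph that satisfy a formula built from Boolean connectives, a closure modality and a spatial \emph{until}. For the logic SLCS, Ciancia, Latella, Loreti and Massink gave an $O(k(n+m))$ procedure, where the formula has size $k$ and the model has $n$ points and $m$ edges. We improve this bound on dense models, directed or not, by a randomised reduction of until to closure. For every $\sigma\le n$, an until can be evaluated with $\Ot(n/\sigma)$ applications of closure and its converse, and $\Ot(n\sigma)$ further steps. We prove that this trade-off is optimal up to logarithmic factors. As a consequence, formulas of nesting depth $h$ are checked in time $\sqrt{kh}\,n^{2+o(1)}$ when $k\le hn^{0.32}$, and in time $O(kn^{1.686})$ when $k\ge hn$. Long formulas of any depth are checked in time $kn^2/2^{\Omega(\sqrt{\log n})}$. Under the NFA acceptance hypothesis, a polynomial saving is impossible without a restriction on the depth.
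\end{abstract}

\section{Introduction}

Many requirements on a system distributed in space concern the routes that exist in it: an exit must be reachable through safe locations, or a faulty area must be enclosed by working devices. The Spatial Logic for Closure Spaces (SLCS) of Ciancia, Latella, Loreti and Massink~\cite{CLLM14} expresses such requirements with two operators. \emph{Closure} enlarges a region by one step. \emph{Until} says that a region cannot be left without crossing another one. The model checking theorem of~\cite{CLLM14} states that a formula of size $k$ can be evaluated on a model with $n$ points and $m$ edges in time $O(k(n+m))$. This is the same product bound as for CTL~\cite{CES86}, and it comes from one traversal of the model per operator. When edges stand for visibility, or for possibly one-way radio links, $m$ may be close to $n^2$, and the bound is cubic as soon as $k$ is about $n$.

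Repeated closures can be computed faster than by repeated traversals, because each is a product of one fixed matrix with a vector. The obstacle is until. It is a reachability problem in a subgraph that changes with the subformula, and a search may need $\Omega(n)$ closures, each depending on the previous one.

In this paper we determine, up to logarithmic factors, what until costs in terms of closure. If a closure or a converse closure costs $\mu\le n^2$, and reading an entry of the adjacency matrix costs $1$, then until costs $\widetilde\Theta(n\sqrt{\mu})$ (Theorems~\ref{thm:until} and~\ref{thm:lower}). The upper bound also accounts for all other computation, and gives the following running times, where $h$ is the nesting depth of spatial operators (Theorems~\ref{thm:batch} and~\ref{thm:deep}, Corollary~\ref{cor:exponents}).
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
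Formulas & Bound of~\cite{CLLM14}, $m=\Theta(n^2)$ & This paper\\
\hline
$k\le hn^{0.32}$ & $O(kn^2)$ & $\sqrt{kh}\;n^{2+o(1)}$\\
$k\ge hn$ & $O(kn^2)$ & $O(kn^{1.686})$\\
any depth, $k\ge n^{\Omega(1)}$ & $O(kn^2)$ & $kn^2/2^{\Omega(\sqrt{\log n})}$\\
\hline
\end{tabular}
\end{center}
On dense models the saving is polynomial whenever $k/h\ge n^{\Omega(1)}$. Under standard hypotheses, there is no polynomial saving when $h$ is comparable to $k$, nor when $m=O(n)$ (Proposition~\ref{pro:hard}). We also show that answering a sequence of until queries online is subcubic exactly when online matrix--vector multiplication is (Corollary~\ref{cor:omv}). All proofs are in the appendix.

\paragraph{Related work.}
Later work on SLCS added operators~\cite{CLLM16}, built efficient tools for images~\cite{BCLM19}, and minimised models before checking them~\cite{CGLMV26}. To our knowledge, the product bound has remained the best one for arbitrary models. The closest result is by Nogler, Totschnig and Vassilevska Williams~\cite{NTV26}, who compute the connected components of many induced subgraphs of an \emph{undirected} graph in matrix multiplication time. This handles batches of untils on symmetric models (Remark~\ref{rem:symmetric}); our contribution is the general, directed case. Larsen and Williams~\cite{LW17} speed up online Boolean matrix--vector products. Their algorithm covers closure, and was applied to NFA acceptance in~\cite{BGKL24}; our reduction extends it to until. Chatterjee et al.~\cite{CDHL18} prove linear lower bounds on the number of one-step operations of symbolic graph algorithms, which cannot inspect single edges. Directed reachability has also been studied with cut queries, which return one number rather than a set~\cite{BTN26,FMS26}.

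Our procedure \texttt{Split} is an adaptation of the directed low-diameter decomposition of Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22}, in the form given by Ashvinkumar et al.~\cite{ABC24}. Haeupler, Jiang and Saranurak~\cite{HJS25,HJS26} use such decompositions to reduce problems on general graphs to shallow or acyclic ones, by adding shortcuts or copying vertices. We follow the same bootstrapping idea, but keep the graph fixed and change only an ordering of its points. Each ordering defines the edge lengths for the next decomposition, and makes the distances it needs computable with few closures. Balancing matrix products against direct inspection of small blocks is an idea familiar from Matou\v{s}ek's dominance algorithm~\cite{Mat91}.

\section{Closure spaces and SLCS}

We recall what we need from~\cite{CLLM14}. Every finite closure space is given by a directed graph $G=(X,R)$, with closure operator
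\[
\closure_R(A)=A\cup\{x\in X\mid \exists a\in A.\ (a,x)\in R\}.
\]
We call $\closure_{R^{-1}}$ the \emph{converse closure}. The \emph{closure boundary} of $A$ is $\cboundary(A)=\closure_R(A)\setminus A$. A \emph{model} adds a set $\sem{p}\subseteq X$ for each proposition letter $p$.

\begin{definition}
The formulas of SLCS are
\[
\phi::=p\mid\top\mid\lnot\phi\mid\phi\land\phi\mid\lozenge\phi\mid\phi\until\phi .
\]
The set $\sem{\phi}$ of points satisfying $\phi$ is defined as usual for the Boolean connectives, and by $\sem{\lozenge\phi}=\closure_R(\sem\phi)$ and $\sem{\phi\until\psi}=\sem\phi\until\sem\psi$, where
\[
V\until Q=\bigcup\{A\subseteq V\mid\cboundary(A)\subseteq Q\}.
\]
\end{definition}

Throughout, $n=|X|\ge2$ and $m=|R|$. The \emph{size} $k$ of a formula is the number of nodes of its syntax tree. Its \emph{depth} $h$ is the largest number of operators $\lozenge$ and $\until$ on a branch; we take $h=1$ if there are none. We write $G[S]$ for the subgraph induced by $S$. The next lemma restates the path characterisation of until from~\cite{CLLM14}.

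\begin{lemma}\label{lem:reach}
Let $S=X\setminus Q$, and let $Z$ be the set of points of $S$ that reach $S\setminus V$ in $G[S]$, by a path of length zero or more. Then $V\until Q=V\setminus\closure_{R^{-1}}(Z)$.
\end{lemma}

We work on a RAM with $O(\log n)$-bit words that can draw uniform random integers. We assume $k\le n^{O(1)}$, and that each $\sem p$ can be listed in time $O(n)$. The notation $\Ot$ hides powers of $\log n$, and \emph{with high probability} means with probability $1-n^{-\Omega(1)}$. A \emph{probe} reads one entry of the adjacency matrix, and takes one step. A \emph{call} applies $\closure_R$ or $\closure_{R^{-1}}$ to a set. The $O(n)$ steps needed to write its argument and read its result are counted as part of the call.

\section{Layouts}

Fix a set $S\subseteq X$ and an integer $\sigma$ with $1\le\sigma\le n$. A search in $G[S]$ needs few calls if we know an order in which to visit the points. The following notion describes an order that may be only partly right.

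\begin{definition}
A \emph{layout} of $S$ is an ordered partition of $S$ into nonempty \emph{cells}, such that any two points of a cell reach each other in $G[S]$. An edge of $G[S]$ is \emph{backward} if it leads from a cell to an earlier cell. A layout is \emph{exact} if it has no backward edge.
\end{definition}

The singletons of $S$, in any order, form a layout. An exact layout lists the strongly connected components of $G[S]$ in topological order.

\begin{definition}
Given a layout, let $K\subseteq S$ be a union of cells. Consider the following arcs on $K$. Any two points of one cell are joined, in both directions, by arcs of length $0$. Each edge of $G[K]$ is an arc, of length $1$ if it is backward and of length $0$ otherwise. Let $d_K$ be the resulting shortest-path distance, and put
\[
B^+_K(y,r)=\{v\in K\mid d_K(y,v)\le r\},\qquad
B^-_K(y,r)=\{v\in K\mid d_K(v,y)\le r\}.
\]
\end{definition}

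These balls are unions of cells. Moreover, if $d_K(u,v)$ is finite then $u$ reaches $v$ in $G[S]$.

\begin{example}
Suppose that $G[S]$ has the edges $(i,i+1)$, together with any set of edges $(j,i)$ with $j>i$. A breadth-first search from $1$ takes $|S|-1$ rounds. In the layout $(\{1\},\{2\},\dots)$, however, $B_S^+(1,0)$ is already all of $S$.
\end{example}

A ball of radius zero is found by one \emph{sweep}. We cut the layout into blocks of about $\sigma$ points, search inside each block by probes, and pass from a block to all later ones by one call. Repeated sweeps give larger balls.

\begin{lemma}\label{lem:balls}
Let $K$ be a union of cells, let $Y\subseteq K$, and let $r:Y\to\{0,\dots,T\}$. Each of the sets $\bigcup_{y\in Y}B_K^+(y,r(y))$ and $\bigcup_{y\in Y}B_K^-(y,r(y))$ can be computed with $O((T+1)|K|/\sigma)$ calls and $O((T+1)|K|\sigma)$ further steps. Exactness of a layout can be tested with $O(n/\sigma)$ calls and $O(n\sigma)$ further steps.
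\end{lemma}

In particular, no call is made on behalf of a set with at most $\sigma$ points. This is what makes it affordable to apply the lemma to many disjoint sets.

\section{Evaluating until by closures}

We now turn an arbitrary layout into an exact one. Let
\[
D=\lfloor\log_{8/7}n\rfloor+1,\quad
\theta=\frac1{8D},\quad
\lambda=\ln(12nD),\quad
s=\lceil8\lambda\rceil,\quad
T=\lceil\lambda/\theta\rceil .
\]
Thus $D$ and $s$ are $O(\log n)$, and $T$ is $O(\log^2n)$.

Function \texttt{Split}, in Algorithm~\ref{alg:split}, rearranges a union $K$ of cells of the current layout $L$. All its distances refer to $L$, and the dot denotes concatenation. It uses a sample to select the points $Y^+$ and $Y^-$ whose outgoing, respectively incoming, balls appear to be small. It then tries to cut $K$ along a union of such balls with random radii. If no balanced cut arises, most points lie in neither $Y^+$ nor $Y^-$, and these can be merged into one cell.

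\begin{algorithm}[t]
\Fn{\Split{$K$}}{
\lIf{$K=\emptyset$}{\Return the empty sequence}
$N:=|K|$\;
draw $z_1,\dots,z_s\in K$ uniformly and independently\;
$Y^+:=\{v\in K\mid d_K(v,z_i)\le T\text{ for at most $s/2$ indices }i\}$\;
$Y^-:=\{v\in K\mid d_K(z_i,v)\le T\text{ for at most $s/2$ indices }i\}$\;
draw independent integers $r(v)\ge0$, for $v\in K$, with $\Pr[r(v)\ge j]=(1-\theta)^j$\;
\lIf{some $r(v)>T$}{\Abort}
\For{$*\in\{+,-\}$}{
 for $0\le j\le|Y^*|$, let $A^*_j$ denote the union of the balls $B^*_K(y,r(y))$ over the first $j$ points $y$ of $Y^*$, in a fixed order\;
 $A^*:=$ the first $A^*_j$ with at least $N/8$ points, or the last $A^*_j$ if there is none\;
 \lIf{$|A^*|>7N/8$}{\Abort}
}
\lIf{$|A^+|\ge N/8$}{\Return \Split{$K\setminus A^+$} $\cdot$ \Split{$A^+$}}
\lIf{$|A^-|\ge N/8$}{\Return \Split{$A^-$} $\cdot$ \Split{$K\setminus A^-$}}
$H:=K\setminus(A^+\cup A^-)$\;
\Return \Split{$A^-\setminus A^+$} $\cdot\ (H)\ \cdot$ \Split{$A^+$}\;
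}
\caption{\label{alg:split}Improving a layout.}
\end{algorithm}

A \emph{round} runs $\texttt{Split}(S)$ and replaces $L$ by the result. If any recursive invocation aborts, the round ends and $L$ is left unchanged.

\begin{lemma}\label{lem:round}
For every layout $L$ of $S$, a round has the following properties.
\begin{enumerate}
\item It produces a layout of $S$.
\item An edge that is not backward in $L$ is not backward after the round.
\item An edge that is backward in $L$ is backward after the round with probability at most $1/2$.
\item It takes $O((n/\sigma)\log^4n)$ calls and $O(n\sigma\log^4n)$ further steps.
\end{enumerate}
\end{lemma}

Hence $O(\log n)$ rounds remove all backward edges, and one more sweep evaluates until (Algorithm~\ref{alg:until}).

\begin{algorithm}[t]
\Fn{\EvalUntil{$V,Q$}}{
$S:=X\setminus Q$\;
$L:=$ the singletons of $S$, in any order\;
\lWhile{$L$ is not exact}{perform a round}
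$Z:=\bigcup_{y\in S\setminus V}B_S^-(y,0)$\;
\Return $V\setminus\closure_{R^{-1}}(Z)$\;
}
\caption{\label{alg:until}Evaluation of until.}
\end{algorithm}

\begin{theorem}\label{thm:until}
For every finite model, all $V,Q\subseteq X$ and every $1\le\sigma\le n$, the set returned by $\mathtt{EvalUntil}(V,Q)$ is $V\until Q$. For each constant $c$, with probability at least $1-n^{-c}$ the function uses
\[
O\big((n/\sigma)\log^5n\big)\text{ calls}\qquad\text{and}\qquad
O\big(n\sigma\log^5n\big)\text{ further steps}.
\]
\end{theorem}

One would like to evaluate until with polylogarithmically many calls and $\Ot(n)$ further steps, so that it is as cheap as closure. This is impossible. In fact the whole trade-off is tight, even if all computation other than calls and probes is free. We write $\bot$ for $\lnot\top$.

\begin{theorem}\label{thm:lower}
Let $1\le\sigma\le(n-2)/2$ and $t=\lfloor(n-2)/(2\sigma)\rfloor$. Consider a randomised algorithm that accesses $R$ only through at most $t/10$ calls and at most $t\sigma^2/100$ probes. It cannot decide whether $x\in\sem{p\until\bot}$, with error probability at most $1/3$, for all models with $n$ points and all points $x$.
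\end{theorem}

Thus $\Omega(n/\sigma)$ calls or $\Omega(n\sigma)$ probes are necessary. If a call costs $\mu$, with $1\le\mu\le n^2$, then taking $\sigma=\Theta(\sqrt\mu)$ in both theorems shows that the cost of until is $\widetilde\Theta(n\sqrt\mu)$.

\section{Model checking SLCS formulas}

We obtain model checkers by implementing the calls in two ways. The first exploits the fact that subformulas of equal depth are independent, so their calls can be answered together.

Let $\MM(n,b)$ be a bound on the time needed to multiply, over the integers, an $n\times n$ matrix by an $n\times b$ matrix with entries in $\{0,1\}$. We may assume that $n^2+nb\le\MM(n,b)=O(n^2b)$.

\begin{theorem}\label{thm:batch}
There is a randomised algorithm that, for every finite model and every SLCS formula $\phi$ of size $k$ and depth $h$, computes $\sem\phi$ without error, and with high probability runs in time
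\[
\Ot\Big(n\sqrt{kh\,\MM(n,\lceil k/h\rceil)}\Big).
\]
\end{theorem}

Let $\omega_\beta$ be the rectangular matrix multiplication exponent, so that we may take $\MM(n,\lceil n^\beta\rceil)=n^{\omega_\beta+o(1)}$. As usual, $\omega=\omega_1$, and $\alpha$ is the largest $\beta$ with $\omega_\beta=2$.

\begin{corollary}\label{cor:exponents}
The running time in Theorem~\ref{thm:batch} is at most
\begin{enumerate}
\item $\sqrt{kh}\;n^{2+o(1)}$, if $k\le hn^\alpha$;
\item $k\,n^{1+(\omega_\beta-\beta)/2+o(1)}$, if $k\ge hn^\beta$ for a constant $\beta>0$. This exponent is smaller than $2$ for every $\beta>0$.
\end{enumerate}
\end{corollary}

The table in the introduction uses the published bounds $\omega<2.372$ and $\alpha>0.32$~\cite{VXXZ24}. Recent preprints give $\omega\le9/4$~\cite{OAI26}, and $\omega_\beta\le1+\beta+1/(4\beta)$ for $\beta\ge1/2$~\cite{Uzn26}. With these, item~1 holds for $k\le h\sqrt n$, and item~2 becomes $kn^{3/2+1/(8\beta)+o(1)}$ for $\beta\ge1/2$. For instance, a formula of size $n$ and depth $n^{o(1)}$ is then checked in time $n^{2.625+o(1)}$, in place of $O(n^3)$.

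\begin{remark}\label{rem:symmetric}
If $R$ is symmetric, the set $Z$ of Lemma~\ref{lem:reach} is a union of connected components of $G[S]$. By~\cite[Main Theorem~1]{NTV26}, the components of $b$ induced subgraphs can be found deterministically in time $\Ot(\MM(n,b))$. The grouping in the proof of Theorem~\ref{thm:batch} then gives the better bound $\Ot(h\,\MM(n,\lceil k/h\rceil))$.
\end{remark}

The second implementation needs no independence between subformulas. It uses the following result of Larsen and Williams~\cite[Theorem~1.1]{LW17}. There is a constant $c_0>0$ such that, whenever $\log g/\sqrt{\log n}\to\infty$, an $n\times n$ Boolean matrix can be multiplied online by a sequence of $g$ vectors in total time $O(gn^2/2^{c_0\sqrt{\log n}})$. The algorithm is randomised and succeeds with high probability.

\begin{theorem}\label{thm:deep}
If $\log k/\sqrt{\log n}\to\infty$, then SLCS formulas of size $k$ and of any depth can be evaluated on every finite model in time $kn^2/2^{\Omega(\sqrt{\log n})}$, by a randomised algorithm that succeeds with high probability.
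\end{theorem}

Any further progress on such products will carry over to until. In the \emph{OMv problem}~\cite{HKNS15}, an $n\times n$ Boolean matrix is preprocessed in polynomial time, and must then be multiplied by $n$ vectors, each before the next is revealed. Define the \emph{online until problem} in the same way: a graph with $n$ points is preprocessed, $n$ pairs $(V,Q)$ arrive, and each must be answered with $V\until Q$. Call either problem \emph{subcubic} if, after preprocessing, it can be solved in time $O(n^{3-\varepsilon})$ for some $\varepsilon>0$, with error probability at most $1/3$.

\begin{corollary}\label{cor:omv}
The online until problem is subcubic if and only if the OMv problem is subcubic.
\end{corollary}

\begin{remark}
Theorems~\ref{thm:batch} and~\ref{thm:deep} also hold for CTL. The operator $\mathsf{EX}$ is one product with the adjacency matrix. For $\mathsf E[\phi\,\mathsf U\,\psi]$, we sweep backwards from $\sem\psi$ in an exact layout of $\sem\phi\cup\sem\psi$. For $\mathsf{EG}\,\phi$, we sweep backwards in an exact layout of $\sem\phi$, from the cells that have two or more points or a loop.
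\end{remark}

Finally, we explain why the polynomial savings need both a shallow formula and a model that is not too sparse. The \emph{NFA acceptance hypothesis}~\cite{BGKL24} says that the textbook simulation of a nondeterministic automaton is optimal up to subpolynomial factors, at every density of transitions. The \emph{orthogonal vectors conjecture} says that, for no $\varepsilon>0$, an orthogonal pair among two sets of $n$ vectors in $\{0,1\}^d$ can be detected in time $n^{2-\varepsilon}d^{O(1)}$. Both are understood to cover randomised algorithms, and both reductions below are direct.

\begin{proposition}\label{pro:hard}
Let $\varepsilon>0$.
\begin{enumerate}
\item Let $1\le\delta\le2$ and $\gamma>0$. Under the NFA acceptance hypothesis, formulas of size and depth $O(n^\gamma)$ cannot be checked in time $O(n^{\delta+\gamma-\varepsilon})$ on models with $m=\Theta(n^\delta)$, even symmetric ones.
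\item Under the orthogonal vectors conjecture, formulas without spatial operators cannot be checked in time $O((kn)^{1-\varepsilon})$ plus the time to read the input, even if $R=\emptyset$.
\end{enumerate}
\end{proposition}

Consider dense models, and formulas with $k=\Theta(n^\beta)$ and $h=O(n^\gamma)$, where $0<\gamma\le\beta$. By Corollary~\ref{cor:exponents} and Proposition~\ref{pro:hard}, and under the NFA acceptance hypothesis, the product bound can be improved by a polynomial factor if and only if $\gamma<\beta$.

\section{Conclusions and Future Work}

We have found the trade-off between closures and probes needed to evaluate the spatial until, up to logarithmic factors, and used it to check SLCS on dense directed models faster than the product of formula size and model size. The improvements are asymptotic: they rest on fast matrix multiplication, and we make no claim about their practical value. They give nothing on models of bounded degree, such as digital images.

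Two gaps remain. First, for $k\le hn^\alpha$ the upper bound is $\sqrt{kh}\,n^{2+o(1)}$, whereas the conditional lower bound is $hn^{2-o(1)}$. Theorem~\ref{thm:lower} shows that a better reduction of a single until to calls and probes cannot close this gap, but it says nothing about algorithms that use matrix multiplication in other ways. Second, our bounds do not improve on $O(k(n+m))$ for directed models with $m\le n^{3/2}$, and we do not know whether shallow formulas admit a saving when $m$ is polynomially larger than $n$ in this range. It would also be of interest to make Theorem~\ref{thm:until} deterministic.

\newpage
\appendix

\section{Proofs}

\begin{proof}(of Lemma~\ref{lem:reach})
Suppose that $x\in A\subseteq V$ and $\cboundary(A)\subseteq Q$. If $x\in\closure_{R^{-1}}(Z)$, there is a path from $x$ to $S\setminus V$ whose points after $x$ all lie in $S$. The path ends outside $A$. Its first point outside $A$ belongs to $\cboundary(A)\cap S$, which is empty. Hence $x\in V\setminus\closure_{R^{-1}}(Z)$.

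Conversely, put $A=V\setminus\closure_{R^{-1}}(Z)$. Let $(y,z)\in R$ with $y\in A$ and $z\in S$. Then $z\notin Z$. Since $z\in S$, this implies that $z\in V$ and that $z$ has no successor in $Z$. Thus $z\in A$. It follows that $\cboundary(A)\subseteq Q$, so $A\subseteq V\until Q$.
\qed
\end{proof}

\begin{proof}(of Lemma~\ref{lem:balls})
We treat outgoing balls. For incoming balls, reverse the edges and the order of the cells. Unions of cells are stored as lists in layout order.

\emph{Blocks.} Scan the cells of $K$ in order. Append each cell to the current block if the block then has at most $\sigma$ points, and otherwise open a new block with it. Every block is a single cell or has at most $\sigma$ points. Two consecutive blocks together have more than $\sigma$ points. Hence the number $g$ of blocks satisfies $g-1\le2|K|/\sigma$.

\emph{Sweeps.} Given $W\subseteq K$, we compute the set $\mathrm{Sweep}(W)$ of points at distance $0$ from $W$, by processing the blocks in order. For a block $P$, first close $W$ under the arcs of length $0$ inside $P$. If $P$ is one cell, this means adding all of $P$ when it meets $W$. Otherwise it is a graph search with $O(|P|^2)=O(|P|\sigma)$ steps. Then, unless $P$ is the last block, call $\closure_R(W\cap P)$ and add to $W$ the points of the result that lie in later blocks.

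An arc of length $0$ never leads to an earlier block, and those leading to a later block are exactly the edges of $R$ that do so. By induction on the blocks, the final set is $\mathrm{Sweep}(W)$. The cost is at most $2|K|/\sigma$ calls and $O(|K|\sigma)$ further steps.

\emph{Balls.} Put $W_{T+1}=\emptyset$ and, for $i=T,\dots,0$,
\[
W_i=\mathrm{Sweep}\Big(\big(\closure_R(W_{i+1})\cap K\big)\cup\{y\in Y\mid r(y)=i\}\Big).
\]
The set $\closure_R(W_{i+1})\cap K$ is computed by one call if $|K|>\sigma$, and by at most $|K|^2\le|K|\sigma$ probes otherwise. So the total cost is as stated. We show by downward induction that
\[
W_i=\{v\in K\mid\exists y\in Y.\ d_K(y,v)\le r(y)-i\}.
\]
The inclusion from left to right holds because each edge has length at most $1$. For the converse, let $d_K(y,v)\le r(y)-i$. If the inequality is strict, then $v\in W_{i+1}\subseteq W_i$. If both sides are $0$, then $r(y)=i$ and $v\in\mathrm{Sweep}(\{y\})$. Otherwise, take the last arc of length $1$ on a shortest path from $y$ to $v$. It is an edge of $R$ whose tail is in $W_{i+1}$, and $v$ is at distance $0$ from its head. Hence $v\in W_i$. The required union is $W_0$.

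\emph{Exactness.} Form the blocks of $S$. Backward edges inside a block with several cells are found by probing all its pairs. Backward edges between blocks are found by applying $\closure_R$ to each block, and checking whether the result meets an earlier block.
\qed
\end{proof}

\begin{proof}(of Lemma~\ref{lem:round})
Balls are unions of cells of $L$, so every argument of \texttt{Split} is a union of cells of $L$. In each of the three cases, $K$ is partitioned, and every recursive argument has at most $7N/8$ points. Thus the invocations on nonempty sets occupy at most $D$ levels of recursion. The arguments at one level are disjoint, so the sum of $N$ over all invocations is at most $nD$.

\emph{Item 1.} If the round aborts, there is nothing to prove. Otherwise, every cell of the result is a set $H$ formed in the last case. There, $|A^+|,|A^-|<N/8$, so $H\neq\emptyset$. Moreover, $A^+$ and $A^-$ are the unions over all of $Y^+$ and $Y^-$, and therefore contain these sets. Let $u,v\in H$. Since $u\notin Y^+$, more than $s/2$ indices $i$ satisfy $d_K(u,z_i)\le T$. Since $v\notin Y^-$, more than $s/2$ indices satisfy $d_K(z_i,v)\le T$. Some index satisfies both, so $u$ reaches $v$ in $G[S]$.

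\emph{Item 2.} Suppose that the round does not abort, and that the edge $(u,v)$ is backward in its result. Consider the invocation that puts $u$ and $v$ in different parts, with $u$ in the later one. Inspection of the three cases shows that
\[
u\in A^+\text{ and }v\notin A^+,\qquad\text{or}\qquad v\in A^-\text{ and }u\notin A^-.
\]
Assume the first alternative. Let $y$ be the first point of $Y^+$ with $u\in B_K^+(y,r(y))$. This ball is one of those that form $A^+$, so it does not contain $v$. Writing $\ell\in\{0,1\}$ for the length of $(u,v)$ in $L$, we get
\[
d_K(y,u)\le r(y)<d_K(y,v)\le d_K(y,u)+\ell .
\]
Hence $\ell=1$ and $r(y)=d_K(y,u)$. The second alternative is symmetric. In both, $(u,v)$ is backward in $L$, which proves item~2.

\emph{Item 3.} Consider an invocation with $u,v\in K$. Condition on all earlier random choices and on $z_1,\dots,z_s$; this fixes $Y^+$ and $Y^-$. For $y\in Y^+$, let $E_y$ be the event that $y$ is the first point of $Y^+$ whose ball contains $u$. It is the conjunction of $r(y)\ge d_K(y,u)$ with an event that depends only on the other radii. As $r(y)$ is geometric,
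\[
\Pr[E_y\text{ and }r(y)=d_K(y,u)]=\theta\Pr[E_y].
\]
The events $E_y$ are disjoint, so the first alternative above has probability at most $\theta$. The same holds for the second. At most $D$ invocations contain both $u$ and $v$. Therefore the probability that the round does not abort and $(u,v)$ is backward in its result is at most $2\theta D=1/4$.

It remains to bound the probability of aborting. In one invocation, a given radius exceeds $T$ with probability $(1-\theta)^{T+1}\le e^{-\lambda}$. If $|B_K^+(v,T)|>3N/4$, then each $z_i$ lies in this ball with probability greater than $3/4$. By Hoeffding's inequality,
\[
\Pr[v\in Y^+]\le e^{-2s(1/4)^2}\le e^{-\lambda},
\]
and likewise for $Y^-$. So, except with probability $3Ne^{-\lambda}$, all radii are at most $T$ and all the balls used to form $A^+$ and $A^-$ have at most $3N/4$ points. In that event, the choice of the first $j$ gives $|A^+|,|A^-|<N/8+3N/4$, and the invocation does not abort. Summing over the invocations, the round aborts with probability at most $3nDe^{-\lambda}=1/4$. An edge therefore stays backward with probability at most $1/4+1/4$.

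\emph{Item 4.} The sets $Y^+$ and $Y^-$ are read off from the $2s$ balls $B_K^-(z_i,T)$ and $B_K^+(z_i,T)$. A radius is drawn, or found to exceed $T$, with at most $T+1$ Bernoulli trials. The sets $A_j^*$ increase with $j$, so $A^+$ and $A^-$ are found by binary search, computing $O(\log n)$ of these unions. By Lemma~\ref{lem:balls}, an invocation takes $O((N/\sigma)\log^3n)$ calls and $O(N\sigma\log^3n)$ further steps, excluding recursion. The values of $N$ sum to at most $nD=O(n\log n)$.
\qed
\end{proof}

\begin{proof}(of Theorem~\ref{thm:until})
When the loop ends, $L$ is an exact layout, so every edge of $G[S]$ has length $0$. Hence $d_S(u,v)=0$ if and only if $u$ reaches $v$ in $G[S]$. The computed set $Z$ is thus the one in Lemma~\ref{lem:reach}, and the result is correct.

By items 2 and 3 of Lemma~\ref{lem:round}, a given edge is backward after $j$ rounds with probability at most $2^{-j}$. So more than $\lceil(c+2)\log_2n\rceil$ rounds are needed with probability at most $n^2\cdot n^{-c-2}$. The costs follow from item~4 and Lemma~\ref{lem:balls}.
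\qed
\end{proof}

\begin{proof}(of Theorem~\ref{thm:lower})
\emph{The models.} Take two points $x$ and $y$, disjoint sets $A_1,B_1,\dots,A_t,B_t$ of $\sigma$ further points each, and isolated points to make up $n$. The letter $p$ holds everywhere except at $y$. The \emph{fixed} edges are
\[
\{x\}\times A_1,\qquad B_j\times A_{j+1}\ \ (j<t),\qquad B_t\times\{y\},\qquad A_j\times B_i\ \ (i<j).
\]
In addition, each \emph{stage} $j\in\{1,\dots,t\}$ has at most one \emph{secret} edge in $A_j\times B_j$.

If all stages have a secret edge, $x$ reaches $y$. If stage $j$ has none, no edge leaves $\{x\}\cup\bigcup_{i\le j}A_i\cup\bigcup_{i<j}B_i$. By Lemma~\ref{lem:reach}, $x\in\sem{p\until\bot}$ if and only if some stage has no secret edge.

\emph{A call sees one stage.} Consider a call $\closure_R(W)$. Say that it \emph{refers} to the largest $j$ such that $W$ meets $A_j$. For $i<j$, the fixed edges put all of $B_i$ in the answer. For $i>j$, the secret edge of stage $i$ does not start in $W$. So no secret edge other than that of stage $j$ affects the answer. Symmetrically, a call $\closure_{R^{-1}}(W)$ refers to the smallest $j$ such that $W$ meets $B_j$. Its answer contains $A_i$ for all $i>j$, and for $i<j$ the secret edge of stage $i$ does not end in $W$. In either case, if there is no such $j$, the call refers to no stage and no secret edge affects it.

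\emph{Few stages are seen.} Fix the coins of the algorithm. Let $G_1$ have independent, uniformly random secret edges in all stages. Say that a stage is \emph{exposed} if, in the run on $G_1$, some call refers to it or its secret edge is probed. At most $t/10$ stages are referred to by calls. At most $t/10$ stages $j$ receive more than $\sigma^2/10$ probes in $A_j\times B_j$.

Let $F_j$ be the event that stage $j$ is exposed but is of neither kind. Fix the secret edges of the other stages, and run the algorithm on the graph in which stage $j$ has no secret edge. Let $P$ consist of the pairs read by its first $\lfloor\sigma^2/10\rfloor$ probes in $A_j\times B_j$, or by all such probes if there are fewer. If $F_j$ occurs, the run on $G_1$ agrees with this run until it probes the secret edge of stage $j$, and so this edge is in $P$. As $P$ does not depend on that edge, $\Pr[F_j]\le1/10$. Hence the expected number of exposed stages is at most $3t/10$.

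Now choose a stage $J$ uniformly and independently, and obtain $G_0$ from $G_1$ by deleting its secret edge. Unless $J$ is exposed, the runs on $G_0$ and $G_1$ are identical. Averaging over the coins, their outputs differ with probability at most $3/10$. But the correct answers on $G_0$ and $G_1$ differ, so an algorithm with error at most $1/3$ gives different outputs with probability at least $1/3$. This is a contradiction.
\qed
\end{proof}

\begin{proof}(of Theorem~\ref{thm:batch})
Put $b=\lceil k/h\rceil$ and $\MM=\MM(n,b)$. Build the adjacency matrix $A$ in time $O(n^2)$. Call an occurrence of a subformula \emph{spatial} if its main operator is $\lozenge$ or $\until$. We evaluate the spatial occurrences in order of increasing depth. The arguments of those of depth $j$ are Boolean combinations of atoms and of spatial occurrences of smaller depth. All Boolean connectives together cost $O(kn)$.

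Divide the spatial occurrences of each depth into groups of at most $b$. There are at most $k/b+h\le2h$ groups in all. Within a group, run all evaluations side by side: one call for each $\lozenge$, and \texttt{EvalUntil} for each $\until$, with
\[
\sigma=\min\{n,\lceil\sqrt{\MM/b}\,\rceil\}=\Theta(\sqrt{\MM/b}).
\]
Advance each unfinished evaluation to its next call. Write the arguments of the pending calls as the columns of an $n\times b$ matrix $W$. The nonzero entries of $(I+A)^{\mathsf T}W$ and $(I+A)W$ give their closures and converse closures, so all pending calls are answered in time $O(\MM)$. Repeat until the group is finished.

By Theorem~\ref{thm:until}, the result is always correct. Since $k\le n^{O(1)}$, with high probability all evaluations meet the bounds of that theorem. Each group then costs
\[
\Ot\big((n/\sigma)\MM+bn\sigma\big)=\Ot\big(n\sqrt{b\,\MM}\big).
\]
As $b\le2k/h$, the total is $\Ot(hn\sqrt{b\,\MM})=\Ot(n\sqrt{kh\,\MM})$. This absorbs the terms $O(n^2)$ and $O(kn)$, because $\MM\ge n^2+nb$.
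\qed
\end{proof}

\begin{proof}(of Corollary~\ref{cor:exponents})
In item~1, $\MM(n,\lceil k/h\rceil)=n^{2+o(1)}$. In item~2, splitting the second matrix into groups of $\lceil n^\beta\rceil$ columns gives $\MM(n,\lceil k/h\rceil)\le(k/h)\,n^{\omega_\beta-\beta+o(1)}$. Substitute these bounds in Theorem~\ref{thm:batch}. Finally, cutting both matrices into square blocks gives $\omega_\beta\le2+\beta-(3-\omega)\min\{\beta,1\}<2+\beta$.
\qed
\end{proof}

\begin{proof}(of Theorem~\ref{thm:deep})
Let $f=2^{c_0\sqrt{\log n}}$ and $\sigma=\lceil n/\sqrt f\,\rceil$. Evaluate the formula bottom-up, using \texttt{EvalUntil} for each until. With high probability, this takes $\Ot(k\sqrt f)$ calls and $\Ot(kn^2/\sqrt f)$ further steps.

Answer the calls with two instances of the Larsen--Williams algorithm, for $(I+A)^{\mathsf T}$ and $I+A$, using independent coins. Add dummy calls so that each instance receives at least $k$ vectors. Our calls depend on earlier answers, but correct answers are unique. Hence, once our own coins are fixed, there is one fixed sequence of arguments that the run follows as long as the answers are correct. The guarantee of~\cite{LW17} applies to this sequence. With high probability, therefore, all answers are correct and the calls cost $\Ot(k\sqrt f\cdot n^2/f)$.

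The total is $\Ot(kn^2/\sqrt f)=kn^2/2^{\Omega(\sqrt{\log n})}$. A run that exceeds this bound is stopped.
\qed
\end{proof}

\begin{proof}(of Corollary~\ref{cor:omv})
Suppose that OMv is solved in time $O(n^{3-\varepsilon})$, with $0<\varepsilon\le1$. By taking the majority of $O(\log n)$ independent copies, we may assume error at most $n^{-4}$ on any fixed sequence of $n$ vectors. After every $n$ vectors, restore the state reached by preprocessing, by undoing the writes made since then. Thus $g\ge n$ calls cost $\Ot(gn^{2-\varepsilon})$. Apply Theorem~\ref{thm:until} to each of the $n$ pairs, with $\sigma=\lceil n^{1-\varepsilon/2}\rceil$. There are $\Ot(n^{1+\varepsilon/2})$ calls, and the total time is $\Ot(n^{3-\varepsilon/2})$. Adaptivity is handled as in the previous proof, and a union bound controls the error.

Conversely, given a Boolean matrix $M$, take one point for each row and each column, and an edge from row $i$ to column $j$ when $M_{ij}=1$. For a vector $v$, let $V$ be the set of rows and $Q$ the set of columns $j$ with $v_j=0$. Row $i$ belongs to $V\until Q$ if and only if all its successors are in $Q$, that is, if and only if $(Mv)_i=0$.
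\qed
\end{proof}

\begin{proof}(of Proposition~\ref{pro:hard})
For item~1 we use the problem \emph{Undirected Node-2-Colored Walk}. The input is an undirected graph with nodes coloured by $\{1,2\}$, two nodes $u$ and $w$, and colours $c_1,\dots,c_\ell$. The question is whether there is a walk $u=v_0,v_1,\dots,v_\ell=w$ in which $v_j$ has colour $c_j$ for all $j\ge1$. By the Colored Walk Framework lemma of~\cite{BGKL24}, the NFA acceptance hypothesis excludes time $O(n^{\delta+\gamma-\varepsilon})$ on instances with $n$ nodes, $\Theta(n^\delta)$ edges and $\ell=O(n^\gamma)$.

Take points $(v,0)$ and $(v,1)$ for each node $v$. Join $(v,i)$ and $(v',1-i)$ whenever $v$ and $v'$ are adjacent. Let $q_i$ hold at the points with second component $i$, let $p_c$ hold at the copies of nodes of colour $c$, and let the letter $\phi_0$ hold only at $(u,0)$. Put
\[
\phi_j=q_{j\bmod2}\land p_{c_j}\land\lozenge\phi_{j-1}.
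\]
The first conjunct excludes the points of $\sem{\phi_{j-1}}$ themselves. By induction, $\sem{\phi_j}$ consists of the points $(v,j\bmod2)$ such that a walk from $u$ with colours $c_1,\dots,c_j$ ends at $v$. So the required walk exists if and only if $(w,\ell\bmod2)\in\sem{\phi_\ell}$. This formula has size and depth $O(\ell)$.

For item~2, let $X$ and $Y$ be two sets of $n$ vectors in $\{0,1\}^d$. Take $X$ as the set of points, with no edges, and let $p_j$ hold at $x$ when $x_j=1$. The formula $\bigvee_{y\in Y}\bigwedge_{j:\,y_j=1}\lnot p_j$ has size $O(nd)$, and holds at some point if and only if there is an orthogonal pair. An algorithm with the stated running time, for $\varepsilon\le1/2$, would decide this in time $n^{2-2\varepsilon}d^{O(1)}$.
\qed
\end{proof}

\end{document}
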